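# Kolmogorov constants of the two-dimensional forced Navier-Stokes equation beyond the ε expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary energy spectrum of the two-dimensional Navier-Stokes equation with a white-in-time force is studied without expansion in the forcing exponent $\varepsilon$. At the enstrophy-cascade value $\varepsilon=3$, with linear friction, the $k^{-3}$ law is proved in cumulative form and its amplitude is found exactly. For vanishing friction, the renormalization-group scaling law and Kraichnan's logarithmically corrected law are proved as lower bounds with explicit constants. The two-loop coefficient of the $\varepsilon$ expansion is obtained in closed form.

## I. INTRODUCTION

For a two-dimensional fluid stirred by a random force with the kernel $d_F(k)=Dk^{2-2\varepsilon}$, the renormalization group (RG) predicts [1] the spectrum

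$$E(k)=A(\varepsilon)D^{2/3}k^{1-4\varepsilon/3}.\tag{1.1}$$

Honkonen, Kabrits and Kompaniets [2] calculated the amplitude to two loops. Normalized by the pumping rates of energy and enstrophy, respectively, it gives the Kolmogorov constants

$$C=2(3\varepsilon)^{1/3}\Big[1+\frac{2+2r}{9}\varepsilon\Big],\qquad C'=3(2\varepsilon)^{1/3}\Big[1+\frac{3+2r}{9}\varepsilon\Big],\tag{1.2}$$

where $r=-0.1685$ was found numerically. Extrapolation yields $C=4.977$ at $\varepsilon=2$ and $C'=10.29$ at $\varepsilon=3$. These authors also argued that friction makes $C'$ nonuniversal, but did not determine how.

We know of no higher-order result in two dimensions, and the extrapolation itself is now in doubt. It crosses the boundary between direct and inverse energy transfer [3]. Simulations support (1.1) for $2<\varepsilon<3$, but not for small $\varepsilon$ [4]. In the limit of infinite dimension, a five-loop calculation points to a singularity below the physical value of $\varepsilon$ [5].

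Rigorous information on the spectrum is scarce. Flux laws for third moments hold under hypotheses on the dissipation [6]. With friction and a fixed smooth force, viscous dissipation of enstrophy vanishes in the inviscid limit [7]. Closest to the present work, Eyink showed that a constant enstrophy flux excludes spectra steeper than $k^{-11/3}$ [8], and later all spectra of finite enstrophy [9]. This leaves room for $k^{-3}(\ln k)^{-\mu}$ with any $\mu<1$, whereas Kraichnan predicted $\mu=1/3$ [10].

In this paper we work directly at finite $\varepsilon$. In Sec. IV we prove, for a white-in-time force, that $\mu\le1/3$ and that the constant in Kraichnan's law exceeds $0.104$. We also bound $A(\varepsilon)$ from below. In Sec. V we show that at $\varepsilon=3$, with friction coefficient $\xi$, the amplitude of the $k^{-3}$ law is exactly $D/8\pi\xi$. These results involve no closure and no assumption on higher moments. In Sec. VI we evaluate $r$ analytically.

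The proofs combine two known ideas. One is the balance relation for nonlinear functions of the vorticity [11]. The other comes from the theory of mixing: advection commutes with the logarithm of the wave number up to a term controlled by the velocity gradient [12].

## II. BALANCE EQUATION FOR THE COARSE-GRAINED VORTICITY

In a periodic square of side $L$, with zero mean velocity, the vorticity obeys

$$\partial_t\omega+\mathbf v\cdot\nabla\omega=\nu\nabla^2\omega-\xi\omega+f,\qquad \nu>0,\quad\xi\ge0 .\tag{2.1}$$

Here $f$ is the curl of a homogeneous Gaussian force, white in time, with any kernel $d_F(k)\ge0$ that vanishes for $k>\Lambda$. The modes below $k$ pump enstrophy at the rate

$$\mathcal B(k)=\frac1{2L^2}\sum_{|\mathbf q|\le k}q^2d_F(q)\ \xrightarrow[L\to\infty]{}\ \frac1{4\pi}\int_0^kq^3d_F(q)\,dq ,\tag{2.2}$$

and $\mathcal B=\mathcal B(\Lambda)$ is the total rate. Stationary solutions exist, are smooth in space, and their Sobolev norms have finite moments of all orders [13]. We take any one of them.

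Angular brackets denote the average over both the ensemble and the box, and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. The letter $c$ stands for absolute constants. The spectrum is normalized by $\langle v^2\rangle=2\int E\,dk$, the integral being a sum at finite $L$. Our results concern the smoothly truncated enstrophy

$$\Omega(K)=K^2\int_0^\infty\big(1-e^{-k^2/K^2}\big)E(k)\,dk .\tag{2.3}$$

Let $P_\sigma=e^{\sigma\nabla^2}$ be the convolution with the Gaussian $G_\sigma$, and write $F_\sigma=P_\sigma F$. Differentiation of $P_{\alpha-\sigma}(F_\sigma H_\sigma)$ in $\sigma$ gives the known identity [14]

$$P_\alpha(FH)-F_\alpha H_\alpha=2\int_0^\alpha P_{\alpha-\sigma}(\nabla F_\sigma\cdot\nabla H_\sigma)\,d\sigma .\tag{2.4}$$

Throughout we put $s=1/(2K^2)$, $\mathbf U=\mathbf v_s$ and $\bar\omega=\omega_s$. The stress $\tau=P_s(\mathbf v\otimes\mathbf v)-\mathbf U\otimes\mathbf U$ is a nonnegative matrix. By Parseval's identity,

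$$\langle\operatorname{tr}\tau\rangle=4s\,\Omega(K),\qquad \|\bar\omega\|_2^2\le\frac1s\int_0^s\|\omega_\sigma\|_2^2\,d\sigma=2\Omega(K).\tag{2.5}$$

For a real Fourier multiplier $\chi(k)$ define

$$\Theta=\chi\omega,\qquad Q=\chi(\mathbf v\cdot\nabla\omega)-\mathbf U\cdot\nabla\Theta,\qquad\mathcal B_\chi=\int\chi^2\,d\mathcal B(k).$$

The field $\Theta$ obeys (2.1) with the velocity $\mathbf U$ and the force $\chi f-Q$. Apply Itô's formula to a primitive of a function $h$, evaluated at $\Theta$. The advective term averages to zero, and stationarity gives

$$\mathcal B_\chi\langle h'(\Theta)\rangle=\langle h(\Theta)Q\rangle+\xi\langle\Theta h(\Theta)\rangle+\nu\langle h'(\Theta)|\nabla\Theta|^2\rangle .\tag{2.6}$$

We need two consequences of this relation. First, let $0\le\chi\le e^{-sk^2}$ and write $\Omega=\Omega(K)$. Then $\|\Theta\|_2^2\le2\Omega$. Also $\|\nabla\Theta\|_2^2\le2K^2\Omega$, because $x^2e^{-x}\le1-e^{-x}$. Choose the odd function $h$ with $h'(x)=\max\{0,\,1-x^2/(6\Omega)\}$. It satisfies

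$$\langle h'(\Theta)\rangle\ge\tfrac23,\qquad |h|\le\tfrac23\sqrt{6\Omega},\qquad xh(x)\le x^2,\qquad h'\le1 .$$

Hence

$$\mathcal B_\chi\le\sqrt{6\Omega}\,\|Q\|_1+3(\xi+\nu K^2)\,\Omega .\tag{2.7}$$

Since $Q$ is quadratic in the velocity, $\|Q\|_1$ can be estimated by the spectrum alone. This is why no closure is needed.

Second, let $\xi>0$ and $h=x^{p-1}$ with even $p$. Dropping the viscous term and using Hölder's inequality, we get $\xi\|\Theta\|_p^2\le p\mathcal B_\chi+\|Q\|_p\|\Theta\|_p$. Therefore

$$\|\Theta\|_p\le(p\mathcal B_\chi/\xi)^{1/2}+\|Q\|_p/\xi,\qquad \|\omega\|_p\le(p\mathcal B/\xi)^{1/2}.\tag{2.8}$$

The second inequality is the case $\chi=1$, in which $\langle h(\Theta)Q\rangle=0$.

## III. ESTIMATES OF THE NONLINEAR TERM

Recall that $\mathbf v\cdot\nabla\omega=\operatorname{curl}\operatorname{div}(\mathbf v\otimes\mathbf v)$. For a symmetric matrix field $T$, the operator $P_\sigma\operatorname{curl}\operatorname{div}$ integrates $\mathbf y^\perp\cdot T(\mathbf x-\mathbf y)\mathbf y$ against $G_\sigma(y)/4\sigma^2$. If $T\ge0$, then $|\mathbf y^\perp\cdot T\mathbf y|\le\frac12y^2\operatorname{tr}T$, so that

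$$|P_\sigma\operatorname{curl}\operatorname{div}T|(\mathbf x)\le\int\frac{y^2}{8\sigma^2}G_\sigma(y)\operatorname{tr}T(\mathbf x-\mathbf y)\,d^2y .\tag{3.1}$$

The weight in (3.1) has the Fourier transform $(1-\sigma k^2)e^{-\sigma k^2}/2\sigma$.

For the Gaussian filter $\chi=P_s$, the value $Q(\mathbf x)$ equals $P_s\operatorname{curl}\operatorname{div}(\mathbf w\otimes\mathbf w)$ at $\mathbf x$, where $\mathbf w=\mathbf v-\mathbf U(\mathbf x)$. Equations (3.1) and (2.5) give

$$\|Q\|_1\le\frac1s\int\big[1-(1-2sk^2)e^{-2sk^2}\big]E\,dk=2\Omega+\|\bar\omega\|_2^2\le4\Omega .\tag{3.2}$$

A filter that varies slowly in $\ln k$ does better. For $\lambda>0$ and $k_0=Ke^{-\lambda}$ we take

$$\chi=\frac{NP_s}{2\lambda},\qquad N=\int_s^{se^{2\lambda}}P_\alpha\frac{d\alpha}\alpha,\qquad\text{so that}\quad e^{-k^2/k_0^2}\le\chi(k)\le e^{-sk^2}.\tag{3.3}$$

Then $2\lambda Q=Q_1+Q_2$, where

$$Q_1=N\operatorname{curl}\operatorname{div}\tau,\qquad Q_2=N(\mathbf U\cdot\nabla\bar\omega)-\mathbf U\cdot\nabla N\bar\omega .$$

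We show that both terms are bounded independently of $\lambda$. For the first, (3.1) gives

$$\|Q_1\|_p\le\|\operatorname{tr}\tau\|_p/2s,\qquad \|Q_1\|_1\le2\Omega .\tag{3.4}$$

For the second, let $S$ be the strain matrix of $\mathbf U$ and put $|S|^2=S_{11}^2+S_{12}^2$. Then $|S\mathbf a|=|S||\mathbf a|$ for any vector $\mathbf a$, and $|\hat S|^2=|\hat{\bar\omega}|^2/4$ in each Fourier mode. By (2.4),

$$P_\alpha(\mathbf U\cdot\nabla\bar\omega)-\mathbf U\cdot\nabla\bar\omega_\alpha=(\mathbf U_\alpha-\mathbf U)\cdot\nabla\bar\omega_\alpha+2\int_0^\alpha P_{\alpha-\sigma}\nabla\cdot(S_\sigma\nabla\bar\omega_\sigma)\,d\sigma .$$

The antisymmetric part of $\nabla\mathbf U_\sigma$ has dropped out because $\bar\omega_\sigma\nabla^\perp\bar\omega_\sigma$ is divergence-free. Pair this identity with a random field $\zeta$, $|\zeta|\le1$. Put $\sigma'=\alpha-\sigma$ and split $S_\sigma=S_{\sigma'}+(S_\sigma-S_{\sigma'})$. We obtain $|\langle\zeta Q_2\rangle|\le I_1+I_2+I_3$, where

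$$I_1=\int\frac{d\alpha}\alpha\|\mathbf U_\alpha-\mathbf U\|_2\|\nabla\bar\omega_\alpha\|_2,\qquad I_2=2\iint\frac{d\sigma\,d\sigma'}{\sigma+\sigma'}\|S_{\sigma'}\nabla\zeta_{\sigma'}\|_2\|\nabla\bar\omega_\sigma\|_2,$$

$$I_3=2\iint\frac{d\sigma\,d\sigma'}{\sigma+\sigma'}\|\nabla\zeta_{\sigma'}\|_\infty\|S_\sigma-S_{\sigma'}\|_2\|\nabla\bar\omega_\sigma\|_2 ,$$

and all integrals have been extended to $(0,\infty)$. Parseval's identity gives

$$\int\|\nabla\bar\omega_\sigma\|_2^2\,d\sigma=\frac{\|\bar\omega\|_2^2}2,\qquad\int\|\mathbf U_\alpha-\mathbf U\|_2^2\frac{d\alpha}{\alpha^2}=2\ln2\,\|\bar\omega\|_2^2,$$

$$\int\|S_\sigma-S_{\theta\sigma}\|_2^2\frac{d\sigma}\sigma=\frac{\|\bar\omega\|_2^2}4\ln\frac{(1+\theta)^2}{4\theta}.$$

Thus $I_1\le\sqrt{\ln2}\,\|\bar\omega\|_2^2$ by the Cauchy-Schwarz inequality.

In $I_3$ we use $\|\nabla\zeta_{\sigma'}\|_\infty\le(\pi\sigma')^{-1/2}$ and substitute $\sigma'=e^{2y}\sigma$. The Cauchy-Schwarz inequality, first in $\sigma$ and then in $y$, gives

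$$I_3\le\frac{\|\bar\omega\|_2^2}{\sqrt{2\pi}}\int_{-\infty}^\infty\frac{\sqrt{2\ln\cosh y}}{\cosh y}\,dy\le\sqrt{\pi\ln2}\,\|\bar\omega\|_2^2 .$$

Here we used $\int dy/\cosh y=\pi$ and $\int\ln\cosh y\,dy/\cosh y=\pi\ln2$.

For $I_2$ we need an embedding of Carleson type, which we prove in the manner of Uchiyama's lemma. Let $F$ be a scalar field and $Z=2-\zeta_\sigma^2$, so that $1\le Z\le2$. Integration by parts gives

$$-\frac d{d\sigma}\Big\langle\frac{F_\sigma^2}Z\Big\rangle=\Big\langle\frac2Z\Big|\nabla F_\sigma-\frac{F_\sigma\nabla Z}Z\Big|^2+\frac{2F_\sigma^2|\nabla\zeta_\sigma|^2}{Z^2}\Big\rangle\ge\frac12\langle F_\sigma^2|\nabla\zeta_\sigma|^2\rangle .$$

Hence $\int\langle F_\sigma^2|\nabla\zeta_\sigma|^2\rangle d\sigma\le2\|F\|_2^2$. Taking $F=S_{11}$ and $F=S_{12}$, we find $\int\|S_\sigma\nabla\zeta_\sigma\|_2^2\,d\sigma\le\|\bar\omega\|_2^2/2$. By Hilbert's inequality the kernel $1/(\sigma+\sigma')$ has norm $\pi$ on $L^2(0,\infty)$, so $I_2\le\pi\|\bar\omega\|_2^2$.

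Now choose $\zeta=\operatorname{sign}Q_2$. Since $\pi+\sqrt{\ln2}+\sqrt{\pi\ln2}<5.45$, we have $\|Q_2\|_1\le10.9\,\Omega$. Together with (3.4), this gives for the filter (3.3)

$$\|Q\|_1\le6.45\,\Omega/\lambda .\tag{3.5}$$

Section V requires an analogous estimate for $p\ge2$. From $[\nabla^2,\mathbf U\cdot\nabla]F=2\nabla\cdot(S\nabla F)$ follows a second representation of the commutator, of the kind used in Ref. [15]:

$$\langle\zeta Q_2\rangle=-2\iint_{s<\sigma+\sigma'<se^{2\lambda}}\frac{d\sigma\,d\sigma'}{\sigma+\sigma'}\langle\nabla\zeta_{\sigma'}\cdot S\nabla\bar\omega_\sigma\rangle .$$

Hilbert's inequality, applied at each point, bounds this by $2\pi\langle|S|\,g(\bar\omega)\,g(\zeta)\rangle$, where $g(F)^2=\int_0^\infty|\nabla F_\sigma|^2d\sigma$. The Calderón-Zygmund and Littlewood-Paley inequalities [16] state that, for $1<q<\infty$ and $q^*=\max\{q,\,q/(q-1)\}$,

$$\|\nabla\mathbf v\|_q\le cq^*\|\omega\|_q,\qquad\|g(F)\|_q\le cq^*\|F\|_q .$$

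By scaling, the constants do not depend on $L$. Hölder's inequality with the exponents $2p$, $2p$, $p/(p-1)$ and duality then give $\|Q_2\|_p\le cp^3\|\bar\omega\|_{2p}^2$. Moreover, $\|\operatorname{tr}\tau\|_p\le2\int_0^s\|\nabla\mathbf v_\sigma\|_{2p}^2\,d\sigma$ by (2.4). Since $\|\omega_\sigma\|_{2p}$ decreases with $\sigma$, we conclude that

$$\|Q\|_p\le\frac{cp^3}{\lambda s}\int_0^s\|\omega_\sigma\|_{2p}^2\,d\sigma,\qquad p\ge2 .\tag{3.6}$$

## IV. LOWER BOUNDS FOR KOLMOGOROV CONSTANTS

Substitution of (3.2) and (3.5) in (2.7) gives our first result. *For every stationary solution, all $\nu$, $\xi$, $L$, $d_F$, and all $0<k_0<K$,*

$$\int e^{-k^2/K^2}d\mathcal B(k)\le10\,\Omega(K)^{3/2}+3(\xi+\nu K^2)\,\Omega(K),\tag{4.1}$$

$$\int e^{-2k^2/k_0^2}d\mathcal B(k)\le\frac{16\,\Omega(K)^{3/2}}{\ln(K/k_0)}+3(\xi+\nu K^2)\,\Omega(K).\tag{4.2}$$

To reach the inertial range, take any sequence of stationary states with $\nu,\xi\to0$ and $L\to\infty$, and put $\Omega_*(K)=\liminf\Omega(K)$. The order of the limits is arbitrary. In particular, $L\to\infty$ may be taken first, to avoid condensation of energy at the box scale. The function $\Omega_*$, finite or not, obeys (4.1) and (4.2) without the last terms. We say that the limit has the spectrum $E$ if $\Omega_*$ is given by (2.3) with that $E$.

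Consider first the enstrophy cascade proper, in which the force is confined to a fixed band $k\le\Lambda$. Letting $K\to\infty$ and then $k_0\to\infty$ in (4.2), we obtain

$$\liminf_{K\to\infty}\frac{\Omega_*(K)}{[\mathcal B\ln(K/\Lambda)]^{2/3}}\ge16^{-2/3}.\tag{4.3}$$

If the limit has a spectrum with the asymptotic form

$$E(k)\simeq C_K\,\mathcal B^{2/3}k^{-3}[\ln(k/\Lambda)]^{-\mu},$$

then (4.3) excludes $\mu\ge1$. For $\mu<1$ we have $\Omega_*\simeq C_K\mathcal B^{2/3}[\ln(K/\Lambda)]^{1-\mu}/(1-\mu)$. Therefore

$$\mu\le\tfrac13,\qquad\text{and}\qquad C_K\ge\tfrac23\,16^{-2/3}>0.104\quad\text{if }\mu=\tfrac13 .\tag{4.4}$$

Thus no spectrum steeper than Kraichnan's is possible, even by a power of the logarithm. The bound on the constant lies well below the closure value $2.626$ [10], and we do not claim that it is sharp.

Next let $d_F=Dk^{2-2\varepsilon}$ for $m\le k\le\Lambda$, with $\varepsilon<3$, and let also $m\to0$ and $\Lambda\to\infty$. Equation (4.1) yields

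$$\Omega_*(K)\ge\Big[\frac{\Gamma(3-\varepsilon)D}{80\pi}\Big]^{2/3}K^{4-4\varepsilon/3},\tag{4.5}$$

which has exactly the RG exponent. For $3/2<\varepsilon<3$ and $a=2-2\varepsilon/3$, the spectrum (1.1) gives $\Omega=\Gamma(a)AD^{2/3}K^{2a}/(2-2a)$. If the limit has this spectrum, then

$$A(\varepsilon)\ge\frac{2-2a}{\Gamma(a)}\Big[\frac{\Gamma(3-\varepsilon)}{80\pi}\Big]^{2/3}.\tag{4.6}$$

In particular, $A(2)>0.012$ for the $k^{-5/3}$ law.

At $\varepsilon=3$ we keep $m$ fixed, let $\Lambda\to\infty$, and use (4.2) with $k_0=\sqrt{mK}$. As $K\to\infty$,

$$\Omega_*(K)\ge\frac{1-o(1)}{16}\Big(\frac D{4\pi}\Big)^{2/3}\Big(\ln\frac Km\Big)^{4/3}.\tag{4.7}$$

A pure $k^{-3}$ spectrum gives only the first power of the logarithm. Without friction, therefore, (1.1) cannot hold at $\varepsilon=3$ with any finite amplitude.

## V. EXACT KOLMOGOROV CONSTANT IN THE PRESENCE OF FRICTION

Let now $\xi>0$ and $\varepsilon=3$, so that $d_F=Dk^{-4}$ for $m\le k\le\Lambda$, and let $mL\ge2\pi$. Put

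$$b=\frac D{4\pi},\qquad\ell=\ln\frac Km,\qquad\delta=\Big(\frac{1+b/\xi^3}{\ell}\Big)^{1/4}.$$

By (2.2), $\mathcal B(k)=b\,[\ln(k/m)+O(1)]$ in the forced range. We assume that $K$ is so large that $\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant.

The total enstrophy input diverges with $\Lambda$. We therefore begin with a bound independent of $\Lambda$ and $\nu$, obtained by induction from small scales to large ones. Define

$$p_n=2^{n+2},\qquad\ell_n=2^{7n}\ell,\qquad s_n=\frac{e^{-2\ell_n}}{2m^2},\qquad X_n=\Big(\frac{p_n\ell_nb}\xi\Big)^{1/2}.$$

We claim that

$$\|\omega_{s_n}\|_{p_n}\le17X_n\qquad\text{for all }n\ge0 .\tag{5.1}$$

By (2.8), this holds as soon as $b\ell_n\ge\mathcal B$. Suppose that it holds for all indices above $n$. Use the filter (3.3) with $s_{n+1}$ in place of $s$ and with $\lambda=127\ell_n$, so that the upper limit in $N$ is $s_n$.

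For this filter $\mathcal B_\chi\le b(\ell_{n+1}+c)\le256\,b\ell_n$. The first term of the bound (2.8) on $\|\Theta\|_{p_n}$ is thus at most $16X_n$. To estimate the second, note that $X_{j+1}=16X_j$, while the $s_j$ decrease faster than any geometric sequence. Hence

$$\frac1{s_{n+1}}\int_0^{s_{n+1}}\|\omega_\sigma\|_{2p_n}^2d\sigma\le\sum_{j>n}\frac{s_j}{s_{n+1}}(17X_{j+1})^2\le cX_n^2 .$$

Since $p_n^7/\ell_n=2^{14}/\ell$, Eq. (3.6) gives

$$\|Q\|_{p_n}/\xi\le c\,p_n^3X_n^2/(\xi\ell_n)\le c\,\delta^2X_n .$$

It remains to pass from $\Theta$ to $\omega_{s_n}$. For $s_{n+1}\le\alpha\le s_n$,

$$\|P_{s_n}(1-P_{\alpha+s_{n+1}})\omega\|_{p_n}\le2\alpha\|\nabla^2\omega_{s_n}\|_{p_n}\le c\,(\alpha/s_n)\|\omega_{s_{n+1}}\|_{p_n}.$$

Integration with the weight $d\alpha/(2\lambda\alpha)$ gives $\|\omega_{s_n}-P_{s_n}\Theta\|_{p_n}\le cX_n/\ell\le c\,\delta^2X_n$. Altogether $\|\omega_{s_n}\|_{p_n}\le(16+c\,\delta^2)X_n$, which proves (5.1) for small $\delta_0$.

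The case $n=0$ states that $\|\omega_s\|_4^2\le cb\ell/\xi$. It applies equally to every larger $K$, so that $\|\omega_\sigma\|_4^2\le c\,(b/\xi)[\ell+\ln(s/\sigma)]$ for $\sigma\le s$. Equations (2.5) and (3.6) now give, for any $\lambda$,

$$\Omega(K)\le cb\ell/\xi,\qquad\|Q\|_2\le cb\ell/(\xi\lambda).\tag{5.2}$$

To find the amplitude, choose $\lambda=\delta\ell$, which is at least $\delta^{-3}$, and put $h=x$ in (2.6):

$$\xi\|\Theta\|_2^2=\mathcal B_\chi-\langle\Theta Q\rangle-\nu\|\nabla\Theta\|_2^2 .\tag{5.3}$$

By (5.2), $|\langle\Theta Q\rangle|\le c\,(b\ell/\xi)^{3/2}/\lambda\le c\,\delta\,b\ell$.

For the lower bound, let $K\le\Lambda$ and $\nu K^2\le\xi$. Then $\mathcal B_\chi\ge b(\ell-\lambda-c)$ by (3.3). From $ke^{-\alpha k^2}\le(2\alpha)^{-1/2}$ we get $\|\nabla\Theta\|_2\le K\|\bar\omega\|_2/\lambda$, so the viscous term is at most $cb\ell/\lambda^2$. Hence

$$2\xi\,\Omega(K)\ge\xi\|\Theta\|_2^2\ge b\ell\,(1-c\delta).$$

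For the upper bound, use (5.3) with $K$ replaced by $Ke^{2\lambda}$ and with the same $\lambda$. Dropping the viscous term gives $\xi\|\Theta\|_2^2\le b\ell(1+c\delta)$. For this filter $\chi^2\ge1-2e^{-\lambda}$ below $K_1=Ke^{\lambda/2}$. The modes below $K_1$ therefore contribute at most $\frac12\|\Theta\|_2^2/(1-2e^{-\lambda})$ to $\Omega(K)$. The remaining modes contribute at most $2e^{-\lambda}\Omega(K_1)$, which is below $c\,\delta\,b\ell/\xi$ by (5.2).

We have proved our second result. *For $K\le\min\{\Lambda,\sqrt{\xi/\nu}\}$ and $\delta\le\delta_0$, every stationary solution satisfies*

$$\Omega(K)=\frac D{8\pi\xi}\,\ln\frac Km\;\big[1+O(\delta)\big],\tag{5.4}$$

*with an absolute constant in the error term.*

This is the cumulative form of the law

$$E(k)=\frac D{8\pi\xi}\,k^{-3}=C'\mathcal B^{2/3}k^{-3},\qquad C'\simeq\frac{\mathcal B^{1/3}}{2\xi\ln(\Lambda/m)} .\tag{5.5}$$

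We do not prove pointwise convergence of $k^3E(k)$, but any asymptotic $k^{-3}$ law must have this amplitude. In Ref. [2] the spectrum at $\varepsilon=3$ is written as $g_*^{1/3}D^{2/3}k^{-3}R(x)/8\pi$, where $g_*$ is the fixed-point coupling and $R$ is an unknown function of $x=g_*^{1/3}\xi/D^{1/3}$. Equation (5.5) fixes $R(x)=1/x$ and establishes the nonuniversality suggested there.

The amplitude coincides with that of the linearized equation, although the nonlinearity is strong. The ratio of the root-mean-square strain to $\xi$ is of order $(b\ell/\xi^3)^{1/2}$ and grows without bound. Physically, the strain shifts enstrophy by only $O(\sqrt\ell)$ in $\ln k$ during one friction time, a vanishing fraction of the range $\ell$.

## VI. TWO-LOOP CONSTANT IN CLOSED FORM

We return to perturbation theory. Without the long-range force, the model of Ref. [2] describes a fluid in thermal equilibrium [17]. Its only charge is $u=T/16\pi\nu^2$, where $T$ is the variance of a velocity mode, and the RG functions of Ref. [2] reduce to

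$$\gamma_1=u-\big(\tfrac12+r\big)u^2,\qquad\beta=2u\gamma_1 .\tag{6.1}$$

The first two coefficients of such a one-charge $\beta$ function do not depend on the scheme. We may therefore find $r$ with a sharp cutoff $\Lambda$ from the Green-Kubo viscosity

$$\nu(z)=\nu+\frac{\langle\Sigma\,(z-\mathcal L_0-\mathcal A)^{-1}\Sigma\rangle}{TL^2},\qquad\Sigma=\int v_1v_2\,d^2x .$$

Here $\mathcal L_0$ is the generator of the linear dynamics and $\mathcal A$ is the antisymmetric generator of advection. With $\mathcal R=(z-\mathcal L_0)^{-1}$, the average equals $\langle\Sigma\,\mathcal R\Sigma\rangle-\langle(\mathcal{AR}\Sigma)\,\mathcal R(\mathcal{AR}\Sigma)\rangle+\dots$

Let $a_{\mathbf k}$ be the mode amplitudes, normalized to unit variance, and let $\theta_{\mathbf k}$ be the polar angle of $\mathbf k$. Put

$$\phi_{\mathbf k}=\frac{\sin2\theta_{\mathbf k}}{z+2\nu k^2},\qquad W=\phi_{\mathbf k}(q^2-p^2)+\phi_{\mathbf p}(k^2-q^2)+\phi_{\mathbf q}(p^2-k^2).$$

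Then, up to overall signs,

$$\mathcal R\Sigma=\frac T2\sum\phi_{\mathbf k}|a_{\mathbf k}|^2,\qquad\mathcal{AR}\Sigma=\frac{T^{3/2}}{6L}\sum_{\mathbf k+\mathbf p+\mathbf q=0}\frac{\mathbf k\times\mathbf p}{kpq}\,W\,a_{\mathbf k}a_{\mathbf p}a_{\mathbf q}.$$

Wick's theorem gives

$$\nu(z)=\nu+\frac T2\int\frac{d^2k}{(2\pi)^2}\phi_{\mathbf k}\sin2\theta_{\mathbf k}-\frac{T^2}6\int\frac{d^2k\,d^2p}{(2\pi)^4}\frac{(\mathbf k\times\mathbf p)^2\,W^2}{k^2p^2q^2\,[z+\nu(k^2+p^2+q^2)]}.$$

Put $k_z^2=z/2\nu$ and $l=\ln(\Lambda/k_z)\gg1$. The one-loop term is $\nu ul$. In the two-loop term we replace $W^2$ by $3\phi_{\mathbf k}(q^2-p^2)W$, using symmetry, and average over rigid rotations. Up to terms bounded in $l$, it suffices to keep $z$ in the factor $\phi_{\mathbf k}^2$, since its other effects fall off as a power of $k_z/k$. The two-loop term becomes

$$-\nu u^2\int_0^\Lambda\frac{dk}k\frac{k^4}{(k^2+k_z^2)^2}\,I(\Lambda/k).\tag{6.2}$$

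In complex notation, with $k=1$ and $q=-1-p$,

$$I=\frac2\pi\int d^2p\,\frac{(\operatorname{Im}p)^2(|q|^2-|p|^2)}{|pq|^2(1+|p|^2+|q|^2)}\operatorname{Re}\Big[|q|^2-|p|^2+\frac{1-|q|^2}{p^2}+\frac{|p|^2-1}{q^2}\Big].$$

The substitution $p=(\eta-1)/2$, $w=|\eta|^2$ gives, for $\Lambda\gg k$, $I=\int_0^{4\Lambda^2/k^2}J(w)\,dw/(w+3)$. Here $J$ is the angular mean of

$$\frac{4(\operatorname{Im}\eta)^2\operatorname{Re}\eta}{|\eta^2-1|^2}\Big[\operatorname{Re}\eta+\frac{(10-6w)\eta-2\eta^3-2\bar\eta}{(\eta^2-1)^2}\Big].$$

The first term has the mean $\frac12\min\{w^2,1\}$. With $\eta^2=wy$, the mean of the second is

$$\oint_{|y|=1}\frac{dy}{2\pi i}\,\frac{w^2(y-1)^2(y+1)\,[wy^2+(3w-5)y+1]}{y^2(wy-1)^3(w-y)} .$$

The residue at $y=0$ is $-6w^2+6w-1$. The residue at $y=w$ is $-1-\rho$, where $\rho=2(w-1)/(w+1)^2$. The sum of all finite residues is $-1$. Consequently

$$J=-\tfrac{11}2w^2+6w-2-\rho\quad(w<1),\qquad J=\tfrac12+\rho\quad(w>1).$$

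The polynomial contributes $\frac{79}4-\frac{139}2\ln\frac43$ to $I$. The two terms with $\rho$ together contribute $2\ln\frac43$, and the constant $\frac12$ contributes $\ln(\Lambda/k)$. Thus, up to power corrections,

$$I=\ln(\Lambda/k)+j,\qquad j=\tfrac{79}4-\tfrac{135}2\ln\tfrac43 .$$

Substitution in (6.2) gives

$$\nu(z)=\nu\Big\{1+ul-u^2\big[\tfrac12l^2+(j-\tfrac12)\,l+O(1)\big]\Big\}.$$

We impose $(\Lambda\partial_\Lambda-\gamma_1\nu\partial_\nu)\,\nu(z)=0$ at fixed $T$ and $z$, using $\nu\partial_\nu u=-2u$ and $\nu\partial_\nu l=\frac12$. The logarithms cancel, as they must, and $\gamma_1=u-ju^2$. Comparison with (6.1) gives

$$r=\frac{77}4-\frac{135}2\ln\frac43\approx-0.168540,\tag{6.3}$$

in agreement with the numerical value of Ref. [2]. The expansions (1.2) become

$$C=2(3\varepsilon)^{1/3}\Big[1+\Big(\frac92-15\ln\frac43\Big)\varepsilon\Big],\qquad C'=3(2\varepsilon)^{1/3}\Big[1+\Big(\frac{83}{18}-15\ln\frac43\Big)\varepsilon\Big].\tag{6.4}$$

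## VII. CONCLUSION

At $\varepsilon=3$ with friction, we have proved the cumulative $k^{-3}$ law uniformly in the viscosity and the cutoffs, and obtained its Kolmogorov constant exactly. Without friction, a pure $k^{-3}$ law is impossible at this value of $\varepsilon$. For a force confined to a fixed band, Kraichnan's logarithmic law is a lower bound, with a constant above $0.104$.

Two problems remain open. We have no matching upper bounds for vanishing friction. For the inverse cascade, our bound (4.6) involves the local pumping $D$ rather than the total energy flux, so it does not constrain the constant $C$. For that constant our contribution is limited to the closed form (6.4) of the two-loop result.
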